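\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\M}{\mathscr{M}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\act}{act}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem*{thm*}{\bf Theorem}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Convexity and the inverse of the Morse--Floer isomorphism\\ for cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a fiberwise convex Hamiltonian of quadratic growth on the cotangent bundle of a closed orientable manifold. A.~Abbondandolo and M.~Schwarz have defined chain isomorphisms $\Phi$ and $\Psi$, in opposite directions, between the Morse complex of the dual Lagrangian action functional and the Floer complex of $H$, and have shown that they are inverse to each other up to filtered chain homotopy. We give a simpler proof of this theorem, under the same hypotheses and over the integers. A compact perturbation reduces the non-Lagrangian boundary condition in the definition of $\Psi$ to a Lagrangian one, so no new index or orientation theory is needed. The chain homotopy requires no elliptic analysis on short cylinders, because strict convexity forces the relevant ones to be stationary.
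\end{abstract}

\section*{Introduction}

Let $M$ be a closed oriented Riemannian manifold of dimension $n$, and let $\pi:T^*M\to M$ be its cotangent bundle, with Liouville form $\lambda=p\,dq$ and symplectic form $\omega=d\lambda$. Set $\T=\R/\Z$. We consider a Hamiltonian $H\in C^\infty(\T\times T^*M)$ which is fiberwise uniformly convex and quadratic at infinity: for some positive constants $h_0,h_1,h_2$,
\begin{equation}\label{hyp}
\begin{gathered}
d_{pp}H\geq h_0\,\mathrm{id},\qquad \langle p,d_pH\rangle-H\geq h_0|p|^2-h_1,\\
|\nabla_pH|\leq h_2(1+|p|),\qquad |\nabla_qH|\leq h_2(1+|p|^2).
\end{gathered}
\end{equation}
We assume that all elements of $\mathscr P(H)$, the set of 1-periodic orbits, are non-degenerate. They generate the Floer complex $F_*(H)$, whose boundary operator counts cylinders solving
\begin{equation}\label{floer}
\partial_su+J(t,u)\bigl(\partial_tu-X_H(t,u)\bigr)=0
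\end{equation}
for a generic compatible almost complex structure $J$.

Let $L$ be the Legendre-dual Lagrangian. The two action functionals are
\[
\bA(c,p)=\int_\T\bigl(\langle p,c'\rangle-H(t,c,p)\bigr)\,dt,\qquad \bS(c)=\int_\T L(t,c,c')\,dt,
\]
where $c$ lies in $\Lambda:=H^1(\T,M)$ and $p$ is an $L^2$ covector field along $c$. Fenchel's inequality gives
\begin{equation}\label{fenchel}
\bA(c,p)\leq\bS(c),
\end{equation}
with equality exactly when $(c,p)$ satisfies the \emph{Legendre condition}
\begin{equation}\label{leg}
c'=d_pH(t,c,p).
\end{equation}
A negative pseudo-gradient $G$ of $\bS$, with unstable and stable manifolds $W^u(q)$ and $W^s(q)$, defines a Morse complex $M_*(\bS;\mathcal G)$. Here $\mathcal G$ is the local system with fiber $\Z$ whose holonomy along a loop in $\Lambda$ is given by the value of $w_2(TM)$ on the corresponding torus.

That Floer homology computes the homology of $\Lambda$ was proved by C.~Viterbo \cite{vit} and by D.~Salamon and J.~Weber \cite{sw06}; the need for $\mathcal G$ was discovered by T.~Kragh \cite{kra18}. In \cite{as06,as14}, A.~Abbondandolo and M.~Schwarz obtained a chain isomorphism
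\[
\Phi:M_*(\bS;\mathcal G)\to F_*(H)
\]
by counting solutions of (\ref{floer}) on $\R^+\times\T$ whose boundary loop projects into $W^u(q)$. One can go in the other direction by means of half-cylinders with boundary on the zero section, as in the work of K.~Cieliebak and J.~Latschev \cite{cl09} and of M.~Abouzaid \cite{abo15}. K.~Cieliebak, N.~Hingston and A.~Oancea \cite{cho23} have made that map into a filtered isomorphism, for linear Hamiltonians and the square root of the energy.

The present paper concerns a different map, introduced by Abbondandolo and Schwarz in \cite{as15}. The \emph{reduced unstable manifold} $\mathscr U(x)$ of $x\in\mathscr P(H)$ consists of the finite energy solutions of (\ref{floer}) on $\R^-\times\T$ which are asymptotic to $x$ and whose boundary loop satisfies (\ref{leg}). Let $\M_\Psi(x,q)$ be the subset on which this loop projects into $W^s(q)$, and set
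\begin{equation}\label{defpsi}
\Psi:F_*(H)\to M_*(\bS;\mathcal G),\qquad \Psi x=\sum_{\mu(q)=\mu(x)}\#\M_\Psi(x,q)\;q.
\end{equation}
Here $\mu$ is the Morse or Conley--Zehnder index, and $\#$ is the signed count recalled in Section \ref{secchain}. We prove the main result of \cite{as15}:

\begin{thm*}[Abbondandolo--Schwarz]
Let $M$ be closed and oriented, let $H$ be non-degenerate and satisfy (\ref{hyp}), and let $J$ be generic.
\begin{enumerate}
\item The map $\Psi$ is well defined and is an isomorphism of chain complexes. It respects the filtrations by action and the decompositions by free homotopy classes.
\item Both $\Psi\Phi$ and $\Phi\Psi$ are chain homotopic to the identity, by homotopies which also respect these filtrations and decompositions.
\end{enumerate}
\end{thm*}

The definition of $\Psi$ in \cite{as15} leaves one overall sign free. Statement (ii) can hold for only one choice of it, which we specify in (\ref{normal}).

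The proof in \cite{as15}, the only one known to us, develops a linear theory for the boundary condition (\ref{leg}). This involves second order estimates, Fourier computations of kernels and cokernels, a reduction to normal forms, and a new version of the orientation results of \cite{as14}. Statement (ii) is then obtained from cylinders of variable length $\sigma$, and for the singular limit $\sigma\to0$ the reader is referred to \cite[Proposition 4.10]{as10}. Two observations remove these steps.

First, up to a compact operator the linearization of (\ref{leg}) is $\xi'+\xi=0$, where $\xi$ is the variation of $c$. On the circle this equation says $\xi=0$, which is a Lagrangian condition. The Fredholm property, the index and the orientations follow at once (Lemma \ref{reduce}).

Second, the two boundary loops of a short cylinder have $L^2$-close projections, and $\bS$ does not increase from the first projection to the second. Strict convexity turns this into $H^1$-convergence, so short cylinders do not join distinct critical points in the relevant degrees (Proposition \ref{short}). A cylinder joining a critical point to itself is stationary, and its sign comes from an inequality for quadratic forms (Lemma \ref{stat}).

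We also replace the combination of $L^\infty$ estimates and bubbling analysis by one elementary estimate, valid on all our domains (Proposition \ref{equi}).

The spaces of maps, their action estimates, and the use of second differentials at stationary solutions are due to Abbondandolo and Schwarz, but we use no result of \cite{as15}. We do quote the construction of the two complexes, the facts (L1)--(L3) on Lagrangian boundary conditions stated below, and the general tools of Floer theory: local elliptic estimates, unique continuation, exponential decay, the Sard--Smale argument, and breaking and gluing at non-degenerate orbits and critical points.

\section{The linear operators}

\paragraph{Conventions.} We have $\omega(X_H,\cdot)=-dH$, and $J$ is compatible if $\omega(J\cdot,\cdot)$ is a metric. Vectors in $\R^{2n}$ are written $\zeta=(\xi,\eta)$, and $J_0(\xi,\eta)=(-\eta,\xi)$. The unitary maps which preserve the oriented vertical space $\{\xi=0\}$ form the group $\mathrm{SO}(n)$.

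The letter $I$ stands for one of the intervals $\R$, $\R^+=[0,\infty)$, $\R^-=(-\infty,0]$, $[0,\sigma]$. For a map on $I\times\T$, the subscripts $-$ and $+$ denote the loops at the left and at the right end, understood as limits at an infinite end. We work with maps of class $W^{1,3}$. Their traces fill the space $W^{2/3,3}(\T)$, and both inclusions
\begin{equation}\label{sob}
H^1(\T)\subset W^{2/3,3}(\T)\subset C^0(\T)
\end{equation}
are compact.

\paragraph{Vertical boundary conditions.} Let $V_0$ be the space of $\zeta\in W^{1,3}(I\times\T,\R^{2n})$ with $\xi=0$ on the boundary, and consider
\[
D_S=\partial_s+J_0\partial_t-S:V_0\to L^3(I\times\T,\R^{2n}).
\]
The matrix function $S$ is continuous on the compactified cylinder, up to a term in $L^3$, which acts as a compact operator. At an infinite end we require $S_\pm$ to be a symmetric loop for which the system $J_0\zeta'=S_\pm\zeta$ is non-degenerate, and we write $\mu(S_\pm)$ for its Conley--Zehnder index. An orientation of a Fredholm operator means an orientation of its determinant line. We recall three facts.

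\begin{itemize}
\item[(L1)] $D_S$ is Fredholm of index $\mu(S_-)-\mu(S_+)$, where a finite end contributes zero. See \cite[Theorem 2.2]{sal99} for $\R$, \cite[Theorem 3.4]{as06} for $\R^+$, and \cite[Theorem C.1.10]{ms04} for $[0,\sigma]$.

\item[(L2)] The operators with given domain and asymptotics form an affine family, which therefore has two orientations. Linear gluing along a common asymptotic loop defines a product of orientations. Likewise, if $D$ is Fredholm on $X$ and $X_0\subset X$ is closed and of finite codimension, then orientations of $X/X_0$ and of $D|_{X_0}$ have a product, which orients $D$. We write these products by juxtaposition. They are associative, and factors are reordered by the Koszul rule. See \cite{fh93} and \cite[Section 11]{sei08}.

\item[(L3)] Let $U$ be a smooth $\mathrm U(n)$-valued map on a compactified half-cylinder, equal to the identity at infinity and $\mathrm{SO}(n)$-valued on the boundary. Conjugation by $U$ preserves the orientations of the family if and only if the boundary loop of $U$ lifts to a loop in $\mathrm{Spin}(n)$ \cite[Proposition 1.2]{as14}.
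\end{itemize}

The statements for $\R^-$ follow from those for $\R^+$ by the rotation $(s,t)\mapsto(-s,-t)$. This replaces the asymptotic loop $S(t)$ by $-S(-t)$, which has the opposite index.

\paragraph{The Legendre boundary condition.} Let $I$ be $\R^-$ or $[0,\sigma]$. Define the Banach space $V$ like $V_0$, but with $\xi_+\in H^1(\T,\R^n)$ in place of $\xi_+=0$. For a continuous loop $\alpha$ of linear maps $\R^{2n}\to\R^n$, set
\[
T_{S,\alpha}:V\to L^3(I\times\T,\R^{2n})\times L^2(\T,\R^n),\qquad \zeta\mapsto(D_S\zeta,\ \xi_+'-\alpha\zeta_+).
\]

\begin{lem}\label{reduce}
The operator $T_{S,\alpha}$ is Fredholm, with the same index as $D_S:V_0\to L^3$. The orientations of the two operators correspond canonically. This correspondence commutes with gluing, and with conjugation by unitary maps which are $\mathrm{SO}(n)$-valued on the boundary. Hence (L1)--(L3) hold for $T_{S,\alpha}$.
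\end{lem}

\begin{proof}
By (\ref{sob}), the map $\zeta\mapsto\alpha\zeta_+$ is compact. So we may move $\alpha$ along a segment until the second component is $B\xi_+$, where
\[
B=\frac d{dt}+1+K(t):H^1(\T,\R^n)\to L^2(\T,\R^n),\qquad K(t)\text{ skew-symmetric}.
\]
The operator $B$ has index zero and satisfies $\langle B\xi,\xi\rangle_{L^2}=\|\xi\|_{L^2}^2$, so it is invertible. By (\ref{sob}) again, $\zeta\mapsto\xi_+$ maps $V$ onto $H^1$. Thus the second component is onto and its kernel is $V_0$. It follows that $T_{S,\alpha}$ now has the same kernel and cokernel as $D_S|_{V_0}$. The operators $B$ form a convex set, which is invariant under conjugation by loops in $\mathrm{SO}(n)$, and gluing does not change $B$. This proves the claims on orientations.
\end{proof}

\paragraph{Stationary operators.} A smooth loop $S=S(t)$ of symmetric matrices is called \emph{convex} if it is positive definite on the vertical space. Let $S_2\zeta$ denote the $\eta$-component of $S\zeta$, and set $T_S:=T_{S,S_2}$. For $\xi\in H^1(\T,\R^n)$ and $\eta\in L^2(\T,\R^n)$ consider the quadratic forms
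\[
Q(\zeta)=\int_\T(2\eta\cdot\xi'-S\zeta\cdot\zeta)\,dt,\qquad R(\xi)=\max_\eta Q(\xi,\eta).
\]
The maximum is attained exactly when $\xi'=S_2\zeta$. Taking $\eta=0$ gives
\begin{equation}\label{lower}
R(\xi)\geq-\|S\|_\infty\|\xi\|_{L^2}^2.
\end{equation}
By a \emph{linear solution} we mean a map $\zeta\in W^{1,3}(I\times\T,\R^{2n})$ with $D_S\zeta=0$ and $\xi_\pm\in H^1$, such that $\xi_+'=S_2\zeta_+$. At an infinite end $\zeta_\pm=0$.

\begin{lem}\label{stat}
Let $S$ be convex. In (i) and (iii), suppose that $H^1(\T,\R^n)=E^u\oplus E^s$, where $E^u$ is finite dimensional, $E^s$ is closed, $R$ is negative definite on $E^u$, and $R\geq0$ on $E^s$. Let $\Pi$ be the projection onto $E^u$ along $E^s$.
\begin{enumerate}
\item A linear solution with $\xi_-\in E^u$ and $\xi_+\in E^s$ is zero.
\item If $I=[0,\sigma]$ and $\sigma\|S\|_\infty<2$, then $T_S$ is invertible.
\item In the situation of (ii), each $w\in E^u$ determines a unique linear solution with $\xi_-=w$, and the endomorphism $w\mapsto\Pi\xi_+$ of $E^u$ has positive determinant.
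\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta$ be a linear solution and put $N=\|\partial_s\zeta\|^2_{L^2(I\times\T)}$. In the interior, $\frac d{ds}Q(\zeta(s,\cdot))=-2\|\partial_s\zeta(s,\cdot)\|^2_{L^2}$. The path $s\mapsto\zeta(s,\cdot)$ is continuous in $H^{1/2}$ up to the ends, and $Q$ is continuous on $H^{1/2}$. Therefore
\begin{equation}\label{linact}
R(\xi_+)=Q(\zeta_+)=Q(\zeta_-)-2N\leq R(\xi_-)-2N.
\end{equation}
If $N=0$ and $\xi_-=0$, then $\zeta$ is independent of $s$, $\xi=0$ and $S_2(0,\eta)=0$, so $\zeta=0$ by convexity.

(i) By (\ref{linact}) we have $N=0$. Hence $\xi_-=\xi_+\in E^u\cap E^s=(0)$, and $\zeta=0$.

(ii) On $[0,\sigma]$ we have $\|\xi_+-\xi_-\|_{L^2}^2\leq\sigma N$, so by (\ref{lower})
\begin{equation}\label{diff}
R(\xi_+-\xi_-)\geq-\sigma\|S\|_\infty N.
\end{equation}
If $\xi_-=0$, then (\ref{linact}) and (\ref{diff}) force $N=0$. Thus $T_S$ is injective, and its index is zero by Lemma \ref{reduce}.

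(iii) Existence and uniqueness follow from (ii). Put $\xi_\tau=(1-\tau)w+\tau\xi_+$ for $\tau\in[0,1]$. By (\ref{linact}) and (\ref{diff}),
\[
R(\xi_\tau)=(1-\tau)R(w)+\tau R(\xi_+)-\tau(1-\tau)R(\xi_+-w)\leq R(w)-\tau\bigl(2-\sigma\|S\|_\infty\bigr)N.
\]
For $w\neq0$ this is negative, so $\xi_\tau\notin E^s$. The maps $w\mapsto\Pi\xi_\tau$ thus form a path of automorphisms starting at the identity.
\end{proof}

\paragraph{The orientation on finite cylinders.} After rescaling $s$, the operators $T_{S,\alpha}$ on all finite cylinders form one family with contractible parameter space. The pairs $(\sigma,S)$ with $S$ convex and $\sigma\|S\|_\infty<2$ form a connected set. Hence the family has a unique orientation $o^0$ which is the canonical one at all the invertible operators of Lemma \ref{stat} (ii).

Conjugation by any $U:[0,\sigma]\times\T\to\mathrm{SO}(n)$ preserves $o^0$. Indeed, after a homotopy $U$ depends on $t$ only and $\sigma$ is as small as we wish. Then $U$ conjugates $T_S$ to $T_{\tilde S}$, where $\tilde S=USU^{-1}+J_0U'U^{-1}$. This loop is again convex, because the second term is symmetric with vanishing diagonal blocks.

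\section{The three spaces of maps}

\paragraph{The two complexes.} We give $T^*M$ the Sasaki metric, in which $\pi$ and $|p|$ are 1-Lipschitz. By (\ref{hyp}), there are positive constants $\kappa,C$ with
\begin{equation}\label{growth}
|H|+|X_H|\leq C(1+|p|^2),\qquad \kappa|v|^2-C\leq L(t,q,v)\leq C(1+|v|^2).
\end{equation}
In \cite{as15}, $J$ is uniformly close to the Levi-Civita almost complex structure. We only use that it is bounded, so that its metric is uniformly equivalent to the Sasaki metric. ``Generic'' refers to a residual subset of the space of such $J$ \cite[Section 1.6]{as06}.

As in \cite{as09,as15}, the negative pseudo-gradient $G$ is smooth, positively complete, Morse--Smale and Palais--Smale. At each critical point, $d^2\bS(q)$ is negative definite on $E^u=T_qW^u(q)$ and positive definite on $E^s=T_qW^s(q)$. Each $W^u(q)$ is relatively compact in $\Lambda$, and each point in the closure of $W^u(q)$, or of $W^s(q)$, lies on a broken flow line starting, or ending, at $q$ \cite{am06}. Since the index drops along non-constant flow lines,
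\begin{equation}\label{disjoint}
\overline{W^u(q^-)}\cap\overline{W^s(q^+)}=\emptyset\qquad\text{if }q^-\neq q^+\text{ and }\mu(q^-)\leq\mu(q^+).
\end{equation}

The map $x\mapsto\pi\circ x$ is a bijection from $\mathscr P(H)$ to $\crit\bS$ which preserves action and index \cite[Corollary 4.2]{aps08}. We write $\act(a)$ for the action of a generator $a$ of either complex. Only finitely many generators lie below any given action \cite[Lemma 1.10]{as06}.

We embed $M$ isometrically in some $\R^d$ and regard covectors as vectors of $\R^d$, so that $\lambda=p\cdot dq$. The Stokes formula $\int_\Omega dp\wedge dq=\int_{\partial\Omega}p\cdot dq$ holds on a compact Lipschitz domain whenever $p,q\in H^1(\Omega)$ and $q|_{\partial\Omega}\in H^1(\partial\Omega)$: integrate by parts for smooth $p$, then approximate $p$.

\paragraph{Definitions and action estimates.} A \emph{trajectory} is a finite energy solution $u\in W^{1,3}_{\rm loc}(I\times\T,T^*M)$ of (\ref{floer}) with the following properties. It converges to periodic orbits at the infinite ends, the loops $c_\pm:=\pi\circ u_\pm$ belong to $\Lambda$, and $u_+$ satisfies (\ref{leg}). We consider three spaces of trajectories:
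\[
\begin{array}{llll}
\M_\Phi(q,x):& I=\R^+,& c_-\in W^u(q),& u_+=x;\\[2pt]
\M_\Psi(x,q):& I=\R^-,& u_-=x,& c_+\in W^s(q);\\[2pt]
\M_P(q^-,q^+):& I=[0,\sigma],\ \sigma>0\text{ variable},& c_-\in W^u(q^-),& c_+\in W^s(q^+).
\end{array}
\]
We write $\M(a,b)$ for any of them. Trajectories are smooth in the interior and converge exponentially at infinite ends \cite[Proposition 1.21]{sal99}. They are also smooth up to a right boundary. Indeed, if $u$ is of class $C^{k,1/3}$ there, which is true for $k=0$, then $c_+\in C^{k+1,1/3}$ by (\ref{leg}). Schauder theory for $\partial_s+J(t,u)\partial_t$ with prescribed $q$-component \cite{adn64} then gives $u\in C^{k+1,1/3}$. So $\M_\Psi$ is the space of smooth maps used in \cite{as15}.

By Stokes, the energy $\int|\partial_su|_J^2$ equals $\bA(u_-)-\bA(u_+)$. Together with (\ref{fenchel}), this gives for $u\in\M(a,b)$
\begin{equation}\label{action}
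\act(a)\geq\bS(c_-)\geq\bA(u_-)\geq\bA(u(s,\cdot))\geq\bA(u_+)=\bS(c_+)\geq\act(b).
\end{equation}
A trajectory of zero energy is a \emph{stationary} map $u_x(s,t)=x(t)$ with $x\in\mathscr P(H)$. Since $q$ is the only critical point in $W^u(q)$ and in $W^s(q)$, we obtain:

\begin{lem}\label{triang}
If $a$ and $b$ correspond to the same orbit $x$, then $\M(a,b)$ consists of $u_x$ alone, taken once for each $\sigma$ in the case of $\M_P$. Otherwise $\M(a,b)$ contains no stationary map, and it is empty unless $\act(a)>\act(b)$ and $a,b$ have the same free homotopy class.
\end{lem}

\paragraph{The functional setting.} Fix $I$. The maps of class $W^{1,3}$ with given asymptotic orbits and with $c_\pm\in\Lambda$ form a Banach manifold. Charts are given by the exponential map of $M$ and parallel transport in the fibers. By (\ref{sob}), evaluation of $c_\pm$ at the finite ends is a submersion, so the conditions $c_-\in W^u$, $c_+\in W^s$ define a submanifold. On it, $\M(a,b)$ is the zero set of a smooth section. Its components are the left-hand side of (\ref{floer}), in $L^3$, and, if the right end is finite, $c_+'-d_pH(t,u_+)$, in $L^2$.

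A unitary frame of $TT^*M$ along a map is called \emph{vertical} if it sends $\{\xi=0\}$ to $\ker d\pi$, preserving orientations. Fix a vertical frame $\Theta_x$ along each orbit $x$, and along each trajectory in $\M(a,b)$ use a vertical frame which agrees with $\Theta_x$ at an infinite end. In this frame the linearized section is $D_S$ or $T_{S,\alpha}$, with two finite dimensional changes of the domain. At a finite left end $\xi_-$ ranges in $TW^u$ instead of being zero, and at a finite right end $\xi_+$ is confined to $TW^s$. By (L1) and Lemma \ref{reduce}, the linearization is Fredholm of index $\mu(a)-\mu(b)$. Notice that $\alpha(0,\eta)=d_{pp}H\,\eta$.

At $u_x$, the frame $\Theta_x$ gives a loop $S_x$ for which $Q=d^2\bA(x)$. It is convex because $d_{pp}H>0$. Condition (\ref{leg}) says that the derivative of $\bA$ along the fibers vanishes, so its linearization is $\xi'=(S_x)_2\zeta$. Differentiating $\bS(c)=\bA(c,d_vL(t,c,c'))$ twice then gives $R=d^2\bS(\pi\circ x)$. Thus Lemma \ref{stat} applies at $u_x$.

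\paragraph{Transversality.} At non-stationary trajectories we follow A.~Floer, H.~Hofer and D.~Salamon \cite{fhs95}.

\begin{prop}\label{trans}
For generic $J$, all the spaces $\M(a,b)$ are transversally cut out. Their dimension is $\mu(a)-\mu(b)$ for $\M_\Phi$ and $\M_\Psi$, and $\mu(a)-\mu(b)+1$ for $\M_P$.
\end{prop}

\begin{proof}
At a stationary map, the linearization for fixed $I$ has index zero and is injective by Lemma \ref{stat} (i). So it is onto for every $J$.

Let $u$ be non-stationary. The interior zeros of $\partial_su$ are isolated, and solutions of (\ref{floer}) satisfy unique continuation \cite[Sections 2--4]{fhs95}. In particular, $\bA(u(s,\cdot))$ is strictly decreasing. Put $\hat u(s,t)=(t,u(s,t))$. Call an interior point \emph{injective} if $\partial_su\neq0$ there and no other point of the compactified cylinder has the same image under $\hat u$.

We claim that injective points are dense. Choose a countable neighborhood basis for $\{\partial_su\neq0\}$ consisting of closed discs near which $\hat u$ is an embedding. A non-injective point lies in one of countably many closed sets: a line $t=\mathrm{const}$ through a zero of $\partial_su$, a set $\{u(s,t)=u_\pm(t)\}$, or a set $\Delta\cap\hat u^{-1}(\hat u(\Delta'))$ with $\Delta,\Delta'$ disjoint discs of the basis. The first two kinds have empty interior. If one of the third kind had interior points, then $u(s,t)=u(\varphi(s,t),t)$ on an open disc, with $\varphi$ smooth and $\varphi\neq s$. Equation (\ref{floer}) gives
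\[
(\partial_s\varphi-1)\,v+\partial_t\varphi\,Jv=0,\qquad v=(\partial_su)(\varphi,t)\neq0.
\]
Hence $\varphi=s+s_0$ with $s_0\neq0$, and unique continuation contradicts the strict decrease of the action. The claim follows from Baire's theorem.

Now let $J$ vary. A variation $Y$ of $J$ adds $Y(t,u)J\partial_su$ to the first component of the linearization. Suppose that $(\theta,\beta)\in L^{3/2}\times L^2$ annihilates the image of the enlarged operator; $\beta$ is absent for $\M_\Phi$. Then $\theta$ solves the adjoint equation, so it is continuous in the interior. At an injective point, $YJ\partial_su$ can be prescribed arbitrarily and $Y$ can be cut off so that $Y(t,u)$ is supported near that point. Hence $\theta$ vanishes at injective points, and so everywhere. Testing with $\zeta=(0,\eta)$ now gives $\int_\T\beta\cdot d_{pp}H\,\eta_+\,dt=0$ for every smooth $\eta_+$, so $\beta=0$. The enlarged operator is therefore onto, and the Sard--Smale argument of \cite[Section 5]{fhs95} concludes the proof.
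\end{proof}

The same proof works without the constraint $c_+\in W^s(q)$. So $\mathscr U(x)$ is generically a manifold of dimension $\mu(x)$, on which $u\mapsto c_+$ is transverse to the stable manifolds.

\section{Compactness}

\paragraph{Cylinders whose length is bounded below.} The first step of the next proof is a variant of \cite[Lemma 1.12]{as06}. The others adapt the Dirichlet growth argument of C.~B.~Morrey \cite{mor66}.

\begin{prop}\label{equi}
Fix $a,b$ and $\delta\in(0,1]$. The elements of $\M(a,b)$ for which $I$ has length at least $\delta$ take values in a common compact set and have a common modulus of continuity.
\end{prop}

\begin{proof}
Write $u=(q,p)$. Constants are independent of $u$. By (\ref{action}) and (\ref{growth}), the energy of $u$, the actions $\bA(u(s,\cdot))$ and the norms $\|c_\pm'\|_{L^2}$ are bounded.

\emph{Step 1: integral bounds.} Let $e(s)$ and $m(s)$ be the $L^2(\T)$-norms of $\partial_su(s,\cdot)$ and $p(s,\cdot)$, so that $\int e^2\leq C$. From $\partial_tu=X_H+J\partial_su$ and (\ref{hyp}) we get
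\[
C\geq\bA(u(s,\cdot))\geq h_0m^2-h_1-Cme,
\]
whence $m\leq C(1+e)$. Since also $|m'|\leq e$, the function $m$ is bounded in $H^1$ on intervals of length $\delta$, so $m\leq C$. By (\ref{growth}),
\[
\max_t|p(s,t)|\leq m+\|\partial_tu(s,\cdot)\|_{L^1}\leq C(1+e),\qquad\text{so}\qquad\int_\T|p|^4\,dt\leq C(1+e^2).
\]
Thus $X_H(t,u)$, and with it $du$, is bounded in $L^2$ on each subcylinder of length $\delta$. There $|p|$ is bounded in $H^1$, hence in $L^8$, and its traces are bounded in $L^4$.

\emph{Step 2: an isoperimetric inequality.} Let $\gamma=(q,p)$ be a path in $T^*M$ of length $\ell$, whose projection has end points $q_0,q_1$. Let $p_*\in\R^d$ be a value of $p$ of minimal norm $r$. Along $\gamma$ we have $|p|\leq r+\ell$ and $|p'|\leq C(1+|p|)|\gamma'|$. Hence
\[
|p-p_*|\leq\min\{C(1+r+\ell)\ell,\ 2r+\ell\}\leq C(1+r)\ell,
\]
as one sees by distinguishing $\ell\leq1$ from $\ell\geq1$. Writing $p=(p-p_*)+p_*$, we obtain
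\begin{equation}\label{isop}
\Bigl|\int_\gamma\lambda\Bigr|\leq C(1+r)\ell^2+r\,|q_1-q_0|.
\end{equation}

\emph{Step 3: decay of the Dirichlet integral.} For $z\in I\times\T$ and $\rho\leq\delta/4$, let $B_\rho=B_\rho(z)$ be the part of the disc of radius $\rho$ about $z$ which lies in $I\times\T$. Put $f(\rho)=\int_{B_\rho}|du|^2$. The set $B_\rho$ is convex and contains a half-disc. Its boundary consists of a circular arc $\Gamma_\rho$ and possibly a segment in $\partial I\times\T$. By (\ref{floer}),
\[
|\partial_su|_J^2+|\partial_tu|_J^2=|X_H|_J^2-2\omega(\partial_su,\partial_tu).
\]
The $L^8$ bound gives $\int_{B_\rho}|X_H|^2\leq C\rho$. So for almost every $\rho$,
\[
f(\rho)\leq C\rho+C\Bigl|\int_{\partial B_\rho}u^*\lambda\Bigr|.
\]
The segment contributes at most $(2\rho)^{1/4}\|p_\pm\|_{L^4}\|c_\pm'\|_{L^2}\leq C\rho^{1/4}$. To the arc we apply (\ref{isop}), with
\[
\ell^2\leq2\pi\rho f'(\rho),\qquad |q_1-q_0|\leq C\rho^{1/2},\qquad r\leq C|\log\rho|^{1/2}.
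\]
The first two bounds follow from the Cauchy--Schwarz inequality on the arc and on the segment. For the third, take the mean of $|p|$ over a half-circle in $\Gamma_\rho$ with fixed angular range. It is bounded for $\rho=\delta/4$ by the trace theorem, and by radial integration it changes by at most $C|\log\rho|^{1/2}f(\delta/4)^{1/2}$. Altogether,
\[
f(\rho)\leq C|\log\rho|^{1/2}\rho f'(\rho)+C\rho^{1/4}.
\]
For $F(\tau)=f(\exp(-\tau^2))$ this gives $F'+\nu F\leq C\exp(-\tau^2/4)$ with some constant $\nu>0$. Multiplying by $\exp(\nu\tau)$ and integrating, we find
\begin{equation}\label{decay}
f(\rho)\leq C\exp\bigl(-\nu|\log\rho|^{1/2}\bigr).
\end{equation}

\emph{Step 4: conclusion.} Let $\phi$ be a 1-Lipschitz function on $T^*M$. By the Poincar\'e inequality, the means of $\phi\circ u$ over $B_\rho(z)$ and over any $B_{\rho/2}(z')\subset B_\rho(z)$ differ by at most $Cf(\rho)^{1/2}$. Hence $\phi(u(z))$ differs from the mean over $B_\rho(z)$ by at most $C\sum_{k\geq0}f(2^{-k}\rho)^{1/2}$. By (\ref{decay}), this sum is bounded and tends to zero with $\rho$, uniformly in $u$ and $z$. Taking $\phi=|p|$ gives the compact set. Taking distance functions, and comparing two points $z,z'$ at distance at most $\rho/2$, gives the modulus of continuity.
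\end{proof}

\begin{cor}\label{conv}
Every sequence $(u_k)$ as in Proposition \ref{equi} has, after arbitrary translations in $s$, a subsequence which converges in $W^{1,3}_{\rm loc}$ up to the boundary, and whose loops $c_\pm$ converge in $\Lambda$.
\end{cor}

\begin{proof}
By the Arzel\`a--Ascoli theorem we may assume locally uniform convergence, and uniform convergence on the boundary circles. Then the loops $c_+$ converge in $C^1$ by (\ref{leg}). A subsequence of the loops $c_-$ converges in $\Lambda$, because unstable manifolds are relatively compact.

On a small disc or half-disc the maps $u_k$ lie in one cotangent chart, and $J_k=J(t,u_k)$ is uniformly close to a constant. For $\zeta$ supported there, the linear elliptic estimate reads
\[
\|\zeta\|_{W^{1,3}}\leq C\bigl(\|\partial_s\zeta+J_k\partial_t\zeta\|_{L^3}+\|\zeta\|_{L^3}+\|\xi\|_{W^{2/3,3}(\partial I\times\T)}\bigr).
\]
Applied to $\chi u_k$, for a cut-off function $\chi$, it gives local $W^{1,3}$ bounds. Then $(J_k-J_l)\partial_tu_l\to0$ in $L^3_{\rm loc}$, and the estimate for $\chi(u_k-u_l)$ shows that the sequence is Cauchy.
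\end{proof}

\paragraph{Short cylinders.} The next lemma is an instance of a known principle, by which strict convexity improves weak convergence to strong convergence; see A.~Visintin \cite{vis84}.

\begin{lem}\label{kadec}
Let $c_k,c\in\Lambda$. If $c_k\to c$ in $L^2$ and $\limsup\bS(c_k)\leq\bS(c)$, then $c_k\to c$ in $\Lambda$.
\end{lem}

\begin{proof}
It suffices to find a convergent subsequence. By (\ref{growth}), $(c_k)$ is bounded in $H^1$, so it converges to $c$ uniformly and weakly in $H^1$. Put $p=d_vL(t,c,c')$. This is in $L^2$, since $L(t,c,c')\geq h_0|p|^2-h_1$ by (\ref{hyp}). Let $p_k(t)$ be the orthogonal projection of $p(t)$ onto $T_{c_k(t)}M$. By Fenchel's inequality,
\[
g_k:=L(t,c_k,c_k')+H(t,c_k,p_k)-p\cdot c_k'\geq0.
\]
Dominated convergence for the second term and weak convergence for the third give
\[
\limsup\int_\T g_k\,dt\leq\bS(c)-\bA(c,p)=0.
\]
So along a subsequence, $g_k\to0$ almost everywhere and $g_k\leq g$ for some $g\in L^1$. By (\ref{growth}),
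\[
|c_k'|^2\leq C(1+g+|p|^2).
\]
For almost every $t$, the sequence $c_k'(t)$ is therefore bounded, and each limit point $v$ satisfies $L(t,c,v)+H(t,c,p)=p\cdot v$. This forces $v=d_pH(t,c,p)=c'(t)$. By dominated convergence, $c_k'\to c'$ in $L^2$.
\end{proof}

\begin{prop}\label{short}
If $q^-\neq q^+$ and $\mu(q^-)\leq\mu(q^+)$, then $\sigma$ is bounded away from zero on $\M_P(q^-,q^+)$.
\end{prop}

\begin{proof}
Suppose that $\sigma_k\to0$, and let $c_\pm^k$ be the projected boundary loops. We may assume that $c_-^k$ converges in $\Lambda$ to some $c\in\overline{W^u(q^-)}$. By (\ref{action}),
\[
\|c_+^k-c_-^k\|_{L^2}^2\leq\sigma_k\int|\partial_su_k|^2\to0,\qquad \bS(c_+^k)\leq\bS(c_-^k)\to\bS(c).
\]
By Lemma \ref{kadec}, $c_+^k\to c$ in $\Lambda$. So $c\in\overline{W^s(q^+)}$, which contradicts (\ref{disjoint}).
\end{proof}

\section{The chain isomorphisms $\Phi$ and $\Psi$}\label{secchain}

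\paragraph{Orientations.} We recall the signs of \cite{as14,as15}. Fix a non-degenerate symmetric loop $S_*$. For each orbit $x$ choose an orientation $o_x$ of the operators on $\R\times\T$ with asymptotics $(S_x,S_*)$. For each critical point $q$ choose an orientation $o_q$ of $W^u(q)$, which also co-orients $W^s(q)$. These are the generators of the two complexes; reversing a choice replaces the generator by its negative.

Let $o_*^+$ and $o_*^-$ be orientations of the operators on $\R^+\times\T$ and $\R^-\times\T$ with asymptotic loop $S_*$. They fix the overall signs of $\Phi$ and $\Psi$. The first is arbitrary, and we determine the second by
\begin{equation}\label{normal}
o_*^+\,o_*^-=o^0.
\end{equation}
The operators on half-cylinders with asymptotic loop $S_x$ are oriented by
\[
o_x^+\,o_x=o_*^+,\qquad o_x^-=o_x\,o_*^-,\qquad\text{so that}\qquad o_x^+\,o_x^-=o^0.
\]

The frame $\Theta_x$ induces a frame of $TM$ along $\pi\circ x$. Given a path in $\Lambda$ between critical points, transport the first frame along it and compare with the second. This gives a homotopy class of loops in $\mathrm{SO}(n)$. The \emph{sign} of the path is $+1$ if these loops lift to loops in $\mathrm{Spin}(n)$, and $-1$ otherwise. It is the holonomy of $\mathcal G$, and it is multiplicative and invariant under homotopy. An element of $\M(a,b)$ defines such a path, up to homotopy, by projecting to $M$ and adding the flow lines of $G$ at the finite ends. We write $\sgn$ for the resulting locally constant function.

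Let $\M_\partial(a,b)$ be the space of parametrized Floer cylinders, or of parametrized flow lines of $G$, from $a$ to $b$. We call both \emph{lines}. Along Floer cylinders one uses unitary frames extending the $\Theta_x$, which need not be vertical \cite[Lemma 1.7]{as06}. The orientations of all the spaces are defined by
\begin{equation}\label{orient}
\begin{gathered}
o\bigl(\M_\partial(x,y)\bigr)\,o_y=o_x,\qquad
o\bigl(\M_\partial(q^-,q^+)\bigr)\,o_{q^+}=\sgn\cdot\, o_{q^-},\\
o\bigl(\M_\Phi(q,x)\bigr)=\sgn\cdot\, o_q\,o_x^+,\qquad
o\bigl(\M_\Psi(x,q)\bigr)\,o_q=\sgn\cdot\, o_x^-,\\
o\bigl(\M_P(q^-,q^+)\bigr)\,o_{q^+}=\sgn\cdot\,\partial_\sigma\,o_{q^-}\,o^0.
\end{gathered}
\end{equation}
Reordering the factors changes the counts only by signs depending on the degree. With our order, $\Phi$ and $\Psi$ commute with the boundary operators, as in \cite{as14,as15}.

A line of index difference one counts $+1$ if translation in $s$ gives its orientation, and $-1$ otherwise. These counts define $\partial^F$ and $\partial^M$. The signed counts of the zero-dimensional spaces $\M_\Phi$, $\M_\Psi$ and $\M_P$ define $\Phi$, $\Psi$ and a map
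\[
P:M_*(\bS;\mathcal G)\to M_{*+1}(\bS;\mathcal G).
\]

\paragraph{The ends of the one-dimensional spaces.} An end of an oriented curve has sign $+1$ if the orientation points towards it, and $-1$ otherwise. A trajectory is \emph{rigid} if it lies in a zero-dimensional space $\M(a,b)$, or is a line of index difference one, taken up to translation.

\begin{prop}\label{ends}
The zero-dimensional spaces $\M(a,b)$ are finite. The one-dimensional ones have finitely many ends. Apart from the end $\sigma\to0$ of $\M_P(q,q)$, which has sign $-1$, these ends correspond bijectively to the pairs of consecutive rigid trajectories from $a$ to $b$ of the types below. The sign of such an end is $\epsilon$ times the product of the signs of the two pieces.
\[
\begin{array}{c|cc|cc|ccc}
\text{space}&\multicolumn{2}{c|}{\M_\Phi}&\multicolumn{2}{c|}{\M_\Psi}&\multicolumn{3}{c}{\M_P}\\ \hline
\text{pair}&(\partial,\Phi)&(\Phi,\partial)&(\partial,\Psi)&(\Psi,\partial)&(\Phi,\Psi)&(\partial,P)&(P,\partial)\\
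\epsilon&+&-&+&-&+&-&-
\end{array}
\]
\end{prop}

\begin{proof}
\emph{The end $\sigma\to0$.} By Proposition \ref{short}, the only spaces of dimension at most one on which $\sigma$ can tend to zero are the $\M_P(q,q)$. By Lemma \ref{triang}, such a space is the ray $(0,\infty)\times\{u_x\}$, where $q=\pi\circ x$, and $\sgn=1$ on it. For small $\sigma$ the operator $T_{S_x}$ is invertible, with canonical orientation $o^0$. So, before the constraint at $W^s(q)$ is imposed, the kernel of the linearization is $\R\partial_\sigma\oplus E^u$, oriented by $\partial_\sigma\,o_q$. By Lemma \ref{stat} (iii), evaluation at the right end maps $E^u$ to the normal space of $W^s(q)$ preserving orientations. By (\ref{orient}), the ray is oriented by $\partial_\sigma$, and its end $\sigma\to0$ has sign $-1$.

\emph{Breaking.} Consider now a sequence whose lengths are bounded below. Corollary \ref{conv} and the usual breaking argument \cite{sal99,am06} give a subsequence converging to a chain of trajectories from $a$ to $b$. Apart from non-constant lines, the chain has one piece of the original type or, if $\sigma\to\infty$, one piece of type $\Phi$ and one of type $\Psi$. By transversality, the index drops by at least $1$ along a line, by at least $0$ along a piece of type $\Phi$ or $\Psi$, and by at least $-1$ along one of type $P$. So there is no breaking in dimension zero, and only the listed pairs occur in dimension one. They are finitely many by (\ref{action}).

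\emph{Gluing.} The gluing theorem says that each such pair of regular trajectories is the limit of exactly one end. Along this end, the determinant line is the product of those of the two pieces, preceded by $\partial_\sigma$ for the pair $(\Phi,\Psi)$. At a critical point this is gluing for the flow of $G$ \cite{am06}. At a periodic orbit it is Floer's theorem (\cite{flo89}, \cite[Section 3.3]{sal99}, \cite{fh93}), whose proof is unaffected by (\ref{leg}). Indeed, the cut-offs which produce the approximate solution and the approximate right inverse act on the neck only, so they create no error in the boundary component. The Newton iteration then uses only that this component is smooth and that the two linearizations are onto.

\emph{Signs.} Ignore at first the factors $\sgn$, and use the glued frames. By associativity, (\ref{orient}) shows that the glued orientation is the orientation of the space. For instance,
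\begin{align*}
o(\M_\partial(x,y))\,o(\M_\Psi(y,q))\,o_q&=o(\M_\partial(x,y))\,o_y\,o_*^-=o_x^-,\\
\partial_\sigma\,o(\M_\Phi(q^-,x))\,o(\M_\Psi(x,q^+))\,o_{q^+}&=\partial_\sigma\,o_{q^-}\,o_x^+\,o_x^-=\partial_\sigma\,o_{q^-}\,o^0.
\end{align*}
The one exception is the pair $(\partial,P)$, where moving $\partial_\sigma$ past the one-dimensional space of lines gives a factor $-1$. The translation direction of a line points towards the end if the line is the first piece, and away from it if the line is the second. For the pair $(\Phi,\Psi)$, the vector $\partial_\sigma$ points towards the end. This gives the values of $\epsilon$.

Finally, restore the frames and the factors $\sgn$. If neither piece is a Floer cylinder, the glued frame is vertical, and both pieces carry the multiplicative factor $\sgn$. Nothing changes in this case; recall that $o^0$ is independent of the vertical frame. If one piece is a Floer cylinder $w$, it carries no such factor. The glued frame then differs from a vertical one by a map $U$ as in (L3), whose boundary loop lifts to a loop in $\mathrm{Spin}(n)$ exactly when the path $\pi\circ w$ has sign $+1$. By (L3) and Lemma \ref{reduce}, this change of frame supplies the missing factor.
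\end{proof}

\paragraph{The isomorphism and the homotopy.} The next two statements are parts (i) and (ii) of the theorem in the introduction.

\begin{thm}
The maps $\Phi$ and $\Psi$ are chain isomorphisms. They and their inverses respect the action filtrations and the free homotopy classes.
\end{thm}

\begin{proof}
By Proposition \ref{ends} and Lemma \ref{triang}, the maps $\Phi$, $\Psi$ and $P$ are given by finite sums, do not increase the action, and preserve free homotopy classes. The signs of the ends of an oriented one-manifold with finitely many ends add up to zero. For $\M_\Phi$ and $\M_\Psi$ this says
\[
\Phi\,\partial^M-\partial^F\Phi=0,\qquad \Psi\,\partial^F-\partial^M\Psi=0.
\]
By Lemma \ref{triang}, $\Psi x=\pm\,\pi\circ x$ and $\Phi(\pi\circ x)=\pm\,x$ modulo generators of strictly smaller action. Below each action level, both maps are thus finite triangular matrices with diagonal entries $\pm1$.
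\end{proof}

\begin{thm}
The compositions $\Psi\Phi$ and $\Phi\Psi$ are chain homotopic to the identity by means of $P$ and $\Phi P\Phi^{-1}$, respectively. Both homotopies respect the action filtrations and the free homotopy classes.
\end{thm}

\begin{proof}
Adding the signs of the ends of $\M_P(q^-,q^+)$, for $\mu(q^-)=\mu(q^+)$, gives
\[
\Psi\Phi-P\,\partial^M-\partial^MP-\mathrm{id}=0.
\]
Conjugation by the chain isomorphism $\Phi$ gives
\[
\Phi\Psi-\mathrm{id}=(\Phi P\Phi^{-1})\,\partial^F+\partial^F(\Phi P\Phi^{-1}).
\]
We have seen that $P$, $\Phi$ and $\Phi^{-1}$ respect the action filtrations and the free homotopy classes.
\end{proof}

\end{document}
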